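\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture (Reid)}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\IZ}{\mathbb Z}\newcommand{\IQ}{\mathbb Q}\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}\newcommand{\IF}{\mathbb F}
\newcommand{\ko}{\mathcal O}\newcommand{\kt}{\mathcal T}\newcommand{\kh}{\mathcal H}
\newcommand{\gM}{\mathfrak M}\newcommand{\gN}{\mathfrak N}\newcommand{\gC}{\mathfrak C}
\newcommand{\Mbar}{\overline{\mathfrak M}_{1,1}}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Hom}{Hom}

\title{Connecting the five types of Godeaux surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

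\begin{document}
\begin{abstract}
We prove that one connected component of the moduli space of stable surfaces contains all Godeaux surfaces with non-trivial torsion, as well as simply connected ones. In particular, the classical quotient of a quintic by $\IZ/5$ can be deformed through stable surfaces into a smooth simply connected surface.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A (numerical) Godeaux surface is a minimal surface of general type with $K_X^2=1$ and $p_g(X)=q(X)=0$, or its canonical model. The first example, due to Godeaux, is a free quotient of a quintic by $\IZ/5$.

By \cite{Miy,Reid} the torsion subgroup $T(X)\subset\Pic(X)$ is $\IZ/d$ for some $d\le5$. Accordingly the Gieseker moduli space $\gM_{1,1}$ splits into five open and closed pieces $\gM^{(d)}$, about which the following is expected.

\begin{conj}
Each of the five spaces $\gM^{(d)}$ is irreducible.
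\end{conj}

This holds for $d\geq3$ by \cite{Reid} and for $d=2$ by work of Dias and Rito \cite{DR}. For $d=1$ an eight-dimensional component was constructed by Schreyer and Stenger \cite{SS}.

In the compactification $\Mbar$ by stable surfaces the topology can jump, so torsion need no longer separate the five pieces. Franciosi, Pardini and Rollenske \cite{FPR} raised the possibility that $\Mbar$ is connected. Taken literally this fails, because some stable surfaces have a different second plurigenus \cite{Rol21}. What remains is the question whether the five types of Godeaux surfaces can be joined to each other. We show that they can.

\begin{thmA}
There is a connected component of $\Mbar$ which contains every Godeaux surface with $|T(X)|=2,3,4,5$, and also a simply connected Godeaux surface.

In particular, Reid's conjecture for $d=1$ implies that all of $\gM_{1,1}$ lies in one connected component of $\Mbar$.
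\end{thmA}

We do not decide whether our simply connected surfaces belong to the family of \cite{SS}.

Earlier work on the boundary kept the types apart. Franciosi and Rollenske \cite{FR} showed that the Gorenstein stable Godeaux surfaces with $|T(X)|=d\geq3$ form an irreducible family for each $d$; so these too lie in the component of Theorem A. The moduli stack is smooth at the semi-smooth surfaces \cite{FFP}. Degenerations with Wahl singularities, as studied in \cite{Kaz,DRU}, determine the diffeomorphism type of their smoothings. Our connections pass through surfaces which are neither Gorenstein nor smoothable. The first non-smoothable component of $\Mbar$ was found in \cite{Rol16}; the main one used here is the following.

\begin{thmB}
The space $\Mbar$ has an irreducible component of dimension $8$ whose general member is a non-smoothable union of two rational surfaces, and which meets the closures of $\gM^{(5)}$, $\gM^{(4)}$ and $\gM^{(1)}$.
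\end{thmB}

The method is to glue two rational surfaces along a rational curve $D$ in such a way that $\kt^1$ has degree $-1$. The union has no smoothing, but it acquires one when $D$ breaks suitably into $D^++D^-$. The torsion of the smoothing is governed by the divisibility of $2D^++D^-$, so different ways of breaking the same curve give different groups. This handles $d=1,2,4,5$. For $d=3$ we need a further step through blown-up Coble surfaces.

Smoothing singular rational surfaces to obtain surfaces with $p_g=0$ is an idea of Lee and Park \cite{LP}, and our deformation theory follows Friedman \cite{Fri} and Hacking \cite{Hac}. The closest precedent for Theorem A is the result of Rana and Rollenske \cite{RR} that the two types of Horikawa surfaces have a common non-normal degeneration.

\section{Notations and conventions}
The ground field is $\IC$.
\begin{itemize}
\item A one-parameter family is a projective family over a smooth pointed curve $(T,0)$. We shrink $T$ and make finite base changes without comment.
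\item Every surface that we deform is projective with $H^2(\ko)=0$, so formal deformations can be algebraised.
\item Intersection numbers on surfaces with quotient singularities are rational numbers, and $\Cl$ is the group of Weil divisor classes.
\item On $\IF_0=\IP^1\times\IP^1$, with coordinates $(x,y)$, we write $F$ for a vertical line $\{x=\mathrm{const}\}$ and $F'$ for a horizontal one.
\end{itemize}

\subsection{Stable surfaces}
A stable surface is a projective surface with semi-log-canonical singularities and ample canonical divisor. We denote by $\Mbar$ the coarse moduli space of those with $K^2=\chi(\ko)=1$. We use the following facts from \cite{Kol13,Kol23}.

Stable surfaces correspond, via normalisation, to log-canonical (lc) pairs $(\bar X,\bar D)$ with $K_{\bar X}+\bar D$ ample, together with an involution of the normalisation of $\bar D$ which preserves the different and is not the identity on any component. The same correspondence holds relative to a base \cite[Thm.~5.13]{Kol13}.

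Let $(\mathcal X,\mathcal D)\to T$ be a one-parameter family of surface pairs such that $(\mathcal X,\mathcal D+X_0)$ is lc and $K_{\mathcal X}+\mathcal D$ is nef with positive square on $X_0$. By abundance on the generic fibre this divisor is nef on all fibres near $0$, and by \cite{KMM} it is relatively semiample. The fibres of the resulting relative lc model are stable pairs. The normalisation of its central fibre consists of the lc models of those components of $X_0$ on which $K_{\mathcal X}+\mathcal D$ is big.

\subsection{Orbifold pairs}\label{ssec: pairs}
An \emph{orbifold pair} $(V,D)$ is a normal projective rational surface $V$ with a reduced curve $D$ such that
\begin{itemize}
\item $D\cong\IP^1$, or $D=D^++D^-$ consists of two copies of $\IP^1$ meeting transversally in one smooth point $p$ of $V$;
\item every singular point of $V$ lies on $D$, and there $(V,D)$ is the quotient of $(\IC^2,\{z_2=0\})$ by $\mu_r$ acting with weights $(1,q)$, where $\gcd(q,r)=1$.
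\end{itemize}
We put $L=K_V+D$ and $U=V\setminus D$, and write $\tilde V$ for the minimal resolution. The self-intersection of a component of $D$ exceeds that of its strict transform by $\sum q/r$, summed over the singular points on it. Tangent sheaves, differentials and normal bundles are always taken on the smooth Deligne--Mumford stack associated to $V$, in which $D$ is an orbifold curve. We call $(V,D)$ \emph{unobstructed} if
\[H^2(T_V(-D))=H^0(\Omega_V(L))^\vee=0.\]

A \emph{matching} of $(V_1,D_1)$ and $(V_2,D_2)$ is an isomorphism $D_1\cong D_2$ under which the singular points correspond, type $\frac1r(1,q)$ being paired with type $\frac1r(1,-q)$. Suppose $L_1$ and $L_2$ are nef and big. Gluing the two lc models along the components of $D_i$ which are not contracted gives the \emph{associated stable surface}. We also allow $L_1$ nef and big and $L_2$ numerically trivial. Then $L_1D_1=0$, and the associated stable surface is the lc model of $(V_1,D_1)$, in which $D_1$ is contracted.

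By the facts above, the stable surfaces associated to a one-parameter family of matched pairs form a family of stable surfaces: take relative lc models and glue. The same holds for the lc models of a family of single pairs with $LD=0$.

\section{Smoothing a union of two orbifold pairs}

\begin{lem}\label{lem: extend}
If $(V,D)$ is unobstructed, then every one-parameter deformation of the curve $D$, marked by the singular points of $V$, extends to a family of orbifold pairs.
\end{lem}
\begin{proof}
Deforming the marked curve is the same as deforming the orbifold curve. The obstructions to extending $V$ and the embedding of $D$ along a given deformation of $D$ lie in the second hypercohomology of $T_V\to T_V|_D$, which is $H^2(T_V(-D))$.
\end{proof}

In such a family the singular points deform trivially. So $\tilde V$ deforms together with its exceptional curves, and any description of $\tilde V$ as an iterated blow-up of $\IF_0$ persists.

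\begin{thm}\label{thm: smoothing}
Let $(V_i,D_i^++D_i^-)$, $i=1,2$, be matched unobstructed orbifold pairs, where $D_1^\pm$ corresponds to $D_2^\pm$. Assume that
\begin{enumerate}
\item $L_1,L_2$ are nef, $L_1$ is big, $L_2$ is big or numerically trivial, and $L_1^2+L_2^2=1$;
\item $(D_1^+)^2+(D_2^+)^2=-1$ and $(D_1^-)^2+(D_2^-)^2=-4$;
\item $D_i^-$ contains exactly two singular points of $V_i$;
\item there are ample $\IQ$-divisors $M_i$ on $V_i$ with $M_1D_1^\pm=M_2D_2^\pm$.
\end{enumerate}
Then the associated stable surface is a limit of Godeaux surfaces.
\end{thm}
\begin{proof}
We first insert a third component. Let $N_i$ be the normal bundle of $D^-$ in $V_i$. The stabilisers act trivially on $N_1\otimes N_2$, so $N_1\otimes N_2\cong\ko(-4p)$ by (2). Hence there is a $\IP^1$-bundle over the orbifold curve $D^-$ with disjoint sections whose normal bundles are $N_1^{-1}(-2p)$ and $N_2^{-1}(-2p)$. Make an elementary transformation at a point over $p$ lying on neither section. We get a $\IP^1$-bundle $\pi\colon R\to D^-$ with sections $S_1,S_2$ which meet transversally in one point over $p$, and
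\[N_{S_i/R}\cong N_i^{-1}(-p),\qquad K_R+S_1+S_2=\pi^*(K_{D^-}+p).\]
Here $K_{D^-}$ is the orbifold canonical class.

Glue $V_1$ to $V_2$ along $D^+$, and $V_i$ to $R$ along $D_i^-\cong S_i$. The result $Y_0$ is a normal crossing orbifold with one triple point. Its components and double curves are rational and its dual complex is a $2$-simplex, so $H^1(\ko_{Y_0})=H^2(\ko_{Y_0})=0$. It is projective. Indeed, (4) gives an ample class on $V_1\cup V_2$, and we add to its pullback a small multiple of $(-D_1^-,-D_2^-,S_1+S_2)$, whose degrees agree along each double curve.

The sheaf $\kt^1_{Y_0}$ is a line bundle on the double locus. On each of the three double curves it is the product of the two normal bundles, twisted by the triple point \cite{Fri}. This is trivial, on $D^+$ by (2) and on $S_i$ by construction. Since the three curves meet in a single point, $\kt^1_{Y_0}$ is trivial and $H^1(\kt^1_{Y_0})=0$.

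As in \cite[\S9]{Hac}, the sheaf $T_{Y_0}$ contains
\[T_{V_1}(-D_1)\oplus T_{V_2}(-D_2)\oplus T_R(-S_1-S_2)\]
with quotient supported on curves. The first two summands have no $H^2$. The $H^2$ of the third is dual to $H^0(\Omega_R\otimes\pi^*(K_{D^-}+p))$, and restriction to the fibres of $\pi$ shows that this is $H^0(D^-,2K_{D^-}+p)$. By (3) the round-down of $2K_{D^-}+p$ on the coarse curve has degree $-4+2+1=-1$. Therefore $H^2(T_{Y_0})=0$.

It follows that the deformations of the stack $Y_0$ are unobstructed and that a nowhere vanishing section of $\kt^1_{Y_0}$ is induced by a one-parameter deformation; compare \cite[\S3]{Hac}. Its total space is a smooth stack. At an orbifold point it has the form $\{z_2z_2'=t\}/\mu_r$, with weights $(1,q,-q)$ on $(z_1,z_2,z_2')$. The action is free for $t\ne0$, so the general fibre $Y_t$ is a smooth surface.

The canonical class of $Y_0$ restricts to $L_1$, $L_2$ and $\pi^*(L_1|_{D^-})$. It is nef of square $1$, so $Y_t$ is a Godeaux surface. In the relative canonical model the fibres of $\pi$ are contracted, which identifies $D_1^-$ with $D_2^-$ by the given matching. Its central fibre is therefore the associated stable surface.
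\end{proof}

To describe the topology of $Y_t$, let $m^\pm\in H_1(U,\IZ)$ be a meridian of $D^\pm$. For a singular point $P$ let $c_P$ be the boundary of the transversal disc $\{z_1=0\}/\mu_r$. Thus $rc_P$ is the meridian of the component through $P$. If $r=2$, then $c_P$ is a meridian of the exceptional curve over $P$.

\begin{prop}\label{prop: topology}
In Theorem \ref{thm: smoothing}, the group $\pi_1(Y_t)$ is generated by the images of $\pi_1(U_1)$ and $\pi_1(U_2)$. Moreover, $T(Y_t)$ is isomorphic to the group of pairs of characters $\chi_i\colon H_1(U_i,\IZ)\to\IQ/\IZ$ such that
\[\chi_1(m^+)=2\chi_1(m^-),\qquad \chi_1(m^\pm)=-\chi_2(m^\pm),\qquad\chi_1(c_P)=-\chi_2(c_P)\ \text{ for all }P.\]
\end{prop}
\begin{proof}
By the usual description of a normal crossing degeneration \cite{Cle}, $Y_t$ is a union of three pieces, homotopy equivalent to $U_1$, $U_2$ and $U_R=R\setminus(S_1\cup S_2)$. Two pieces meet in the normal circle bundle of their double curve minus $p$. This is a Seifert manifold over a disc, so its first homology is generated by the meridian and the $c_P$. The equation $z_2z_2'=t$ shows that these loops are inverted in passing from one side to the other. All three pieces meet in a $2$-torus.

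The fibre of $U_R\to D^-$ over $p$ is an affine line. Its complement is a $\IC^*$-bundle, which is homotopy equivalent to the circle bundle around either $S_i$; the meridians and the $c_P$ on the two sides are again inverse to each other. Adding the affine line kills one loop.

To identify this loop, write the family near the triple point as $v_1v_2\rho=t$, with $V_i=\{v_i=0\}$ and $R=\{\rho=0\}$. The killed loop runs once around $p$ and has winding number zero in the fibre coordinate of the $\IC^*$-bundle, which is $v_1/v_2$ up to a unit. So it is $(e^{i\theta}v_1,e^{i\theta}v_2,e^{-2i\theta}\rho)$, and in $U_1$ this is $m^+-2m^-$. Both claims now follow from van Kampen's theorem, since $T(Y_t)\cong\Hom(H_1(Y_t,\IZ),\IQ/\IZ)$.
\end{proof}

Let $B_j$ be the components of $\tilde V\setminus U$. As $\tilde V$ is simply connected, evaluation on their meridians gives
\begin{equation}\label{eq: characters}
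\Hom(H_1(U,\IZ),\IQ/\IZ)=\Big\{(\mu_j),\ \mu_j\in\IQ/\IZ\ \Big|\ \sum\mu_jB_j\in\Pic(\tilde V)\Big\}.
\end{equation}

\begin{cor}\label{cor: divisible}
Suppose $k$ is prime to the orders of all singular points and $2D_i^++D_i^-$ is divisible by $k$ in $\Cl(V_i)$ for $i=1,2$. Then $T(Y_t)$ contains $\IZ/k$.
\end{cor}
\begin{proof}
By \eqref{eq: characters} there are characters $\chi_1$ and $-\chi_2$ of order $k$ sending $(m^+,m^-)$ to $(2/k,1/k)$. The condition on $c_P$ holds after multiplication by $r$, hence holds.
\end{proof}

\section{Five degenerations of Godeaux surfaces}

\subsection{The building blocks}
Let $\Delta\in|3F+2F'|$ be a nodal curve on $\IF_0$; it has arithmetic genus $2$. Let $n_1,n_2$ be nodes such that normalising $\Delta$ at these two points gives a connected curve with at most two components. Choose a branch of $\Delta$ at each $n_i$. Let $A\ne B$ be horizontal lines transversal to $\Delta$, and choose $P_A\in A\cap\Delta$ and $P_B\in B\cap\Delta$. We blow up eleven times, naming each centre after its total exceptional divisor:
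\begin{itemize}
\item the two other points $a_1,a_2$ of $A\cap\Delta$, and the two other points $b_1,b_2$ of $B\cap\Delta$;
\item $g_1=n_1$, the next point $g_2$ of the chosen branch, and the intersection $g_3$ of the two resulting exceptional curves;
\item $h_1=n_2$ and the next two points $h_2,h_3$ of the chosen branch.
\end{itemize}
The resulting surface $\tilde V$ contains the $(-3)$-curve $G=g_1-g_2-g_3$ and the $(-2)$-curves
\begin{gather*}
A=F'-a_1-a_2,\qquad B=F'-b_1-b_2,\qquad C=g_2-g_3,\\
H=h_1-h_2,\qquad H'=h_2-h_3.
\end{gather*}
They are disjoint except that $HH'=1$. The strict transform
\[\tilde D=3F+2F'-a_1-a_2-b_1-b_2-2g_1-g_2-2h_1-h_2-h_3\]
of $\Delta$ meets each of $A,B,C,G,H$ once and misses $H'$. Contracting the six curves gives an orbifold pair $(V,D)$. It has three points $P_A,P_B,P_C$ of type $\frac12(1,1)$, a point $P_G$ of type $\frac13(1,1)$ and a point $P_H$ of type $\frac13(1,2)$. We call $(V,D)$ a \emph{half} if each component of $D$ contains at least two of these five points.

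Let $\gamma,\eta\subset V$ be the images of the curves $g_3,h_3$. The group $\Cl(V)$ is free with basis $F,F',a_1,b_1,\gamma,\eta$. In it we have $g_1=2\gamma$, $g_2=\gamma$, $h_1=h_2=\eta$, and
\begin{equation}\label{eq: classes}
D=3F-5\gamma-4\eta,\qquad L=F-\gamma-\eta.
\end{equation}
The classes $F,\gamma,\eta$ are orthogonal, with squares $1,-\frac16,-\frac13$. Hence
\[L^2=\tfrac12,\qquad D^2=-\tfrac12,\qquad L\gamma=\tfrac16,\qquad L\eta=\tfrac13,\qquad LF'=1.\]

\begin{lem}\label{lem: half}
Let $(V,D)$ be a half.
\begin{enumerate}
\item $L$ is nef, and an irreducible curve of $L$-degree zero is either a component of $D$ or disjoint from $D$.
\item $(V,D)$ is unobstructed.
\end{enumerate}
\end{lem}
\begin{proof}
By adjunction $L$ is non-negative on each component of $D$. The first item now follows from $3L=D+2\gamma+\eta$.

The curves contracted in $\tilde V$ lie in fibres of $y$, so $y\colon V\to\IP^1$ is a morphism. Only $\gamma$ and $\eta$ can be multiple components of fibres, and their multiplicities are at most $3$. Since $\Omega_{F'}(L)$ has degree $-1$ on a general fibre, a section of $\Omega_V(L)$ is a rational multiple of $dy$. It thus gives a section of $L-2F'+2\gamma+2\eta$. This class has $L$-degree $-\frac12$, so the section is zero.
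\end{proof}

Two halves can be matched in the following two ways, among others:
\begin{align*}
\text{straight:}&\quad(P_A,P_B,P_C,P_G,P_H)\mapsto(P_A,P_B,P_C,P_H,P_G),\\
\text{twisted:}&\quad(P_A,P_B,P_C,P_G,P_H)\mapsto(P_C,P_B,P_A,P_H,P_G).
\end{align*}
Let $\gN$, respectively $\gN'$, be the closure in $\Mbar$ of the set of stable surfaces associated to straight, respectively twisted, matchings of halves with irreducible $D$.

\begin{prop}\label{prop: N}
The sets $\gN$ and $\gN'$ are irreducible. They contain the stable surfaces associated to all straight, respectively twisted, matchings of halves.
\end{prop}
\begin{proof}
If $\Delta$ is irreducible, then no line of either ruling contains both nodes, so we may assume $n_1=(0,0)$ and $n_2=(\infty,\infty)$. On $D\cong\IP^1$ we then have
\[\operatorname{div}x=P_C+P_G-P_H-z,\qquad\operatorname{div}y=P_C+P_G+u-P_H-z-w\]
for some points $z,u,w$. The lines $A,B$ are determined by $P_A,P_B$. So these halves are parametrised by a Zariski open subset of $M_{0,5}\times(\IP^1)^3$. Matched halves of either kind are then parametrised by a Zariski open subset of $M_{0,5}\times(\IP^1)^6$, which is irreducible.

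If $D$ is reducible, choose a smoothing of the marked curve $D$ and extend it to both halves by Lemmas \ref{lem: extend} and \ref{lem: half}. The general fibres are matched halves with irreducible $D$, and we conclude by Section \ref{ssec: pairs}.
\end{proof}

We need four types of halves with $D=D^++D^-$. The first three use an irreducible curve $Q\in|2F+2F'|$ with one node.
\begin{description}
\item[Type I] $\Delta$ is the union of $Q$ and a vertical line. The node of $Q$ is $n_1$, and the line is the chosen branch at $n_2$. Both $P_A$ and $P_B$ lie on the line, which becomes $D^-$.
\item[Type II] $\Delta$ is the union of $Q$ and a vertical line. The node of $Q$ is $n_2$, and the line is the chosen branch at $n_1$. Both $P_A$ and $P_B$ lie on the line, which becomes $D^+$.
\item[Type III] As in type II, except that $P_B$ lies on $Q$ and $b_1$ lies on the line. The line becomes $D^-$.
\item[Type IV] $\Delta$ is the union of smooth curves in $|F+F'|$ and $|2F+F'|$. Both chosen branches and $P_A$ lie on the first curve, which becomes $D^-$. The point $P_B$ lies on the second.
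\end{description}
The strict transforms of $(D^+,D^-)$ in $\tilde V$ have squares $(-2,-3)$ in types I--III and $(-1,-4)$ in type IV. This gives the following table.
\begin{center}
\begin{tabular}{cccccl}
\toprule
type&points on $D^+$&points on $D^-$&$(D^+)^2$&$(D^-)^2$&class in $\Cl(V)$\\
\midrule
I&$P_C,P_G,P_H$&$P_A,P_B$&$-1/2$&$-2$&$D^-=F-3\eta$\\
II&$P_A,P_B,P_C$&$P_G,P_H$&$-1/2$&$-2$&$D^+=F-3\gamma$\\
III&$P_B,P_G,P_H$&$P_A,P_C$&$-1/2$&$-2$&$D^-=F-3\gamma-b_1$\\
IV&$P_B,P_G,P_H$&$P_A,P_C$&$1/2$&$-3$&\\
\bottomrule
\end{tabular}
\end{center}

The only modulus of the marked curve $D$ is the cross-ratio of the four special points of $D^+$. By Lemma \ref{lem: extend} it is non-constant on an algebraic family of halves of each type, so it takes all but finitely many values. Hence the matchings used below exist.

Two matched halves of the same type I, II or III satisfy the hypotheses of Theorem \ref{thm: smoothing}. Only (4) needs comment. By Lemma \ref{lem: half}, an ample divisor is obtained from $L$ by subtracting a small combination of curves disjoint from $D$ and, in types I and III, also $\varepsilon D^-$. Its degrees on $D^\pm$ are the same for both halves.

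\subsection{The case $|T(X)|=5$}
Let $X_5\in\gN$ be associated to a straight matching of two halves of type I.

\begin{thm}\label{thm: 5}
The surface $X_5$ lies in the closure of $\gM^{(5)}$.
\end{thm}
\begin{proof}
By \eqref{eq: classes} we have $2D^++D^-=2D-D^-=5(F-2\gamma-\eta)$. By Corollary \ref{cor: divisible} the torsion group of the smoothing contains $\IZ/5$, and it has order at most $5$.
\end{proof}

\subsection{The cases $|T(X)|=4$ and $|T(X)|=2$}
Let $X_4\in\gN$ and $X_2\in\gN'$ be associated to a straight and a twisted matching of two halves of type II.

\begin{thm}\label{thm: 42}
For $d=2,4$ the surface $X_d$ lies in the closure of $\gM^{(d)}$.
\end{thm}
\begin{proof}
Here $D^+=F-3\gamma$ and $D^-=2F-2\gamma-4\eta$. Since $\Cl(V)$ is torsion-free, \eqref{eq: characters} identifies the characters of $H_1(U,\IZ)$ with the pairs $(\mu^+,\mu^-)$ for which $\mu^+D^++\mu^-D^-$ is integral. This means $\mu^+=2\mu^-$ and $4\mu^-=0$. So the character group is $\IZ/4$, with coordinate $\mu=\chi(m^-)$.

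Intersecting the integral class in \eqref{eq: characters} with $a_1$, $b_1$, $G$ and $g_3$ gives
\[\mu_A+\mu=\mu_B+\mu=\mu-3\mu_G=\mu_C+\mu_G=0.\]
Thus $\chi$ takes the values $-\mu,-\mu,\mu$ on the loops $c_P$ at $P_A,P_B,P_C$.

In Proposition \ref{prop: topology} the conditions on the meridians say that the coordinates of $\chi_1,\chi_2$ are $\mu,-\mu$. The conditions at $P_G$ and $P_H$ then hold because $3$ is prime to $4$. For the straight matching the remaining conditions also hold, so $T(Y_t)=\IZ/4$. For the twisted matching they say $2\mu=0$, so $T(Y_t)=\IZ/2$.
\end{proof}

\subsection{The simply connected case}
Let $X_1$ be associated to a straight matching of two halves of type III.

\begin{thm}\label{thm: 1}
The surface $X_1$ lies in $\gN\cap\gN'$ and is a limit of simply connected Godeaux surfaces.
\end{thm}
\begin{proof}
The automorphism of $D^-$ which fixes $p$ and exchanges $P_A$ and $P_C$ turns the matching into a twisted one. It does not change $X_1$, because $LD^-=0$ and $D^-$ is contracted. Hence $X_1\in\gN\cap\gN'$.

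By Proposition \ref{prop: topology} it remains to show $\pi_1(U)=1$. Every fibre of $y\colon U\to\IP^1$ has a reduced component, namely an open part of a horizontal line, of $a_1$ or of $b_1$. By \cite[Lem.~1.5]{Nori} the fundamental group of a general fibre therefore surjects onto $\pi_1(U)$.

A general fibre is a horizontal line minus three points. If it passes close to the node $n_2$ of $Q$, it retracts onto a twice punctured disc inside a small ball around $n_2$. The complement of $\Delta$ in this ball lies in $U$ and has fundamental group $\IZ^2$. So $\pi_1(U)$ is abelian.

Finally, $D^-=F-3\gamma-b_1$ and $D=3F-5\gamma-4\eta$ span a primitive sublattice of the free group $\Cl(V)$. Thus $H_1(U,\IZ)=0$ by \eqref{eq: characters}.
\end{proof}

\subsection{The case $|T(X)|=3$}\label{ssec: 3}
Here we use different pairs. Let $\Delta^-\in|3F+2F'|$ be irreducible with two nodes $p_2,p_3$. Let $p_1$ be a smooth point of $\Delta^-$ with vertical tangent line. Let $\Delta^+\in|F+2F'|$ be general through $p_1$; it meets $\Delta^-$ transversally in eight points.

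Blow up $p_1,p_2,p_3$ and six further points of $\Delta^+\cap\Delta^-$. Then, for $j=1,2,3$, blow up a point where the exceptional curve over $p_j$ meets the strict transform of $\Delta^-$, and call the new exceptional curve $\theta_j$. Let $A_j$ be the strict transform of the first exceptional curve over $p_j$, and $A_4$ that of the vertical line through $p_1$.

The $A_i$ are four disjoint $(-2)$-curves. The strict transform of $\Delta^+$ has square $-3$ and meets $A_1,A_4$. That of $\Delta^-$ has square $-6$ and meets $A_2,A_3$. Contracting the $A_i$ gives an orbifold pair $(V_1,D_1^++D_1^-)$ with $(D_1^+)^2=-2$ and $(D_1^-)^2=-5$. In $\Cl(V_1)$ we have $F=2\theta_1$, and one computes
\begin{equation}\label{eq: three}
2L_1=D_1+\theta_1+\theta_2+\theta_3,\qquad D_1^--D_1^+=3(\theta_1-\theta_2-\theta_3).
\end{equation}
Since $L_1D_1^\pm=0$, $L_1\theta_1=1$ and $L_1\theta_2=L_1\theta_3=\frac12$, the class $L_1$ is nef with $L_1^2=1$. Let $X_3$ be the lc model of $(V_1,D_1)$.

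\begin{lem}\label{lem: V1}
The pair $(V_1,D_1)$ is unobstructed.
\end{lem}
\begin{proof}
The quotient $T_{V_1}(-\log D_1)/T_{V_1}(-D_1)$ consists of the vector fields on the orbifold curves $D_1^\pm$ which vanish at $p$. It has no $H^1$, because each curve has only three special points. By duality it suffices to show $H^0(\Omega_{V_1}(\log D_1)\otimes K_{V_1})=0$.

Contract $\theta_2$ and $\theta_3$, which restores the nodes $p_2,p_3$. On the resulting surface $V'$ we have $-K_{V'}=D_1^++\theta_1$. A section as above extends over $p_2,p_3$ and thus gives a logarithmic $1$-form on $V'$ with poles only along the image of $D_1^-$. This curve is irreducible and not homologically trivial, so the residue vanishes. The form is then regular, hence zero because $V'$ is rational.
\end{proof}

\begin{thm}\label{thm: 3}
The surface $X_3$ lies in the closure of $\gM^{(3)}$.
\end{thm}
\begin{proof}
Let $V_2$ be the quotient of $\IF_0$ by $(x,y)\mapsto(-x,-y)$, and let $D_2^+,D_2^-$ be the images of $\{x=y\}$ and $\{xy=1\}$. They meet in one point. Each has square $1$ and contains two of the four singular points. The class $L_2$ pulls back to zero on $\IF_0$, so it is numerically trivial and $H^0(\Omega_{V_2}(L_2))\subset H^0(\Omega_{\IF_0})=0$.

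Match $D_1^\pm$ with $D_2^\pm$. Conditions (1)--(3) of Theorem \ref{thm: smoothing} hold. The curves of $L_1$-degree zero have a negative definite intersection matrix, so $L_1$ can be perturbed to an ample divisor $M_1$ with the same small degree on all of them. Taking for $M_2$ a multiple of $D_2$ gives (4).

By \eqref{eq: three} the class $2D_1^++D_1^-$ is divisible by $3$. So is $2D_2^++D_2^-$, because $D_2^+-D_2^-$ is $2$-torsion. By Corollary \ref{cor: divisible} the torsion group of the smoothing contains $\IZ/3$, and it has order at most $5$.
\end{proof}

\section{A passage through Coble surfaces}
We now join $X_3$ to $\gN$. A \emph{Coble configuration} on a smooth projective surface $Z$ consists of a smooth rational curve $E$ with $E^2=-7$, disjoint $(-2)$-curves $A_1,\dots,A_4$ and disjoint $(-1)$-curves $\theta_1,\theta_2,\theta_3$, such that
\[2K_Z+E\sim\theta_1+\theta_2+\theta_3,\qquad EA_i=E\theta_j=1,\qquad\theta_jA_j=\theta_1A_4=1,\]
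and all other products $\theta_jA_i$ vanish. Contracting the $\theta_j$ gives a Coble surface, on which $E$ is an anti-bicanonical curve. The divisor
\[L=K_Z+E+\tfrac12\textstyle\sum A_i\sim_\IQ\tfrac12\big(E+\sum A_i+\sum\theta_j\big)\]
is nef of square $1$ and contracts $E+\sum A_i$. Its model is a normal stable surface. Let $\gC\subset\Mbar$ be the closure of the set of these surfaces.

\begin{prop}\label{prop: C}
The set $\gC$ is irreducible and contains $X_3$.
\end{prop}
\begin{proof}
Let $\kh$ be the space of maps $\nu\colon\IP^1\to\IF_0$ of bidegree $(4,4)$, together with points $s_1\ne s_1'$ such that $\nu(s_1)=\nu(s_1')$ and $x\circ\nu$ is ramified at $s_1$. Once the point $p_1=\nu(s_1)$ is fixed these are independent linear conditions, so $\kh$ is irreducible.

Let $\kh^+$ parametrise members of $\kh$ whose image is a curve with nine nodes, together with two further nodes $p_j=\nu(s_j)=\nu(s_j')$, $j=2,3$. Blowing up the nine nodes and then the points $s_1,s_2,s_3$ of the strict transform gives a Coble configuration, in which $A_4$ is the vertical line through $p_1$.

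By Lemmas \ref{lem: extend} and \ref{lem: V1} we can deform the pair $(V_1,D_1)$ of Section \ref{ssec: 3} so that $D_1$ becomes smooth. The general fibre comes from $\kh^+$. Thus $\kh^+\ne\emptyset$ and $X_3\in\gC$.

For any map $\nu\colon\IP^1\to\IF_n$ of class $-2K$, the bundle $\nu^*T_{\IF_n}$ is an extension of $\ko(8)$ by $\ko(8)$. Hence
\begin{equation}\label{eq: free}
H^1(\nu^*T_{\IF_n}(-\delta))=0\quad\text{whenever }\deg\delta\le9.
\end{equation}
Take $\delta=2s_1+s_1'+s_2+s_2'+s_3+s_3'$. It follows that $(p_1,p_2,p_3)\colon\kh^+\to\IF_0^3$ is smooth. So on a dense open set we can move the $p_j$ to $(0,0)$, $(\infty,\infty)$, $(1,1)$ using the connected group $\mathrm{PGL}_2\times\mathrm{PGL}_2$. Then
\[x=\frac{(s-s_1)^2(s-s_1')\,e_1(s)}{(s-s_2)(s-s_2')\,e_2(s)},\qquad y=\frac{(s-s_1)(s-s_1')\,e_3(s)}{(s-s_2)(s-s_2')\,e_4(s)},\]
with $e_1$ linear and $e_2,e_3,e_4$ quadratic. The remaining conditions prescribe the values of $e_2$ and $e_4$ at $s_3$ and $s_3'$, and are four independent linear equations. Therefore $\kh^+$ is irreducible.

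It remains to deform an arbitrary Coble configuration to one coming from $\kh^+$. Let $Z'$ be obtained by contracting the $\theta_j$, and denote images by primes. Then $E'\in|-2K_{Z'}|$ is smooth, $K_{Z'}^2=-1$, and the $A_i'$ are $(-1)$-curves. The curves $A_1'$ and $A_4'$ meet transversally in a point of $E'$, so they form a fibre of a ruling, with base $\IP^1$ because $E'$ is rational. At most one of them is tangent to $E'$, and we may assume that $A_1'$ is not.

Contract $A_1',A_2',A_3'$ and six more components of fibres to reach $\IF_n$. The image of $E'$ is an irreducible member of $|-2K|$, so $n\le2$. Changing the last contraction if necessary, we get $n\in\{0,2\}$. Every centre of $Z'\to\IF_n$ is a double point of the image of $E'$. The image $p_1$ of $A_1'$ is a node with one branch tangent to the fibre.

By \eqref{eq: free} we can deform $\IF_n$ to $\IF_0$, and with it the map $E'\to\IF_n$ to a general member of $\kh$, whose image has nine nodes. Near a double point the family of image curves is $w^2=\psi(z,t)^2\varphi(z,t)$ with $\varphi$ reduced. Its normalisation is smooth over $T$, so $\varphi(z,0)$ vanishes to order at most one. Blowing up the conductor ideals $(w,\psi)$ commutes with base change and gives a family of surfaces with at most $A_k$ singularities. These are disjoint from the strict transforms of the curves, which are smooth. A simultaneous resolution is then a smooth family $(Z'_t,E'_t)$ with central fibre $(Z',E')$.

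The $(-1)$-curves $A_i'$ deform in this family. The curves $A_1',A_2',A_3'$ become exceptional curves over nodes, and $A_1'\cap A_4'$ stays on $E_t'$ by the definition of $\kh$. After a base change the other two centres of $Z\to Z'$ extend to sections of $A_2'\cap E'_t$ and $A_3'\cap E'_t$. Blowing up these three sections gives the required deformation.
\end{proof}

Coble configurations can be recognised numerically.

\begin{lem}\label{lem: recognise}
Let $Z$ be a smooth projective surface with $\chi(\ko_Z)=1$. Let $E$ be a smooth rational curve with $E^2=-7$, and let $A_1,\dots,A_4$ be disjoint $(-2)$-curves with $EA_i=1$. Assume that $L=K_Z+E+\frac12\sum A_i$ is nef with $L^2=1$, and that no other curve of $L$-degree zero meets $E+\sum A_i$. Then, after renumbering the $A_i$, these curves are part of a Coble configuration.
\end{lem}
\begin{proof}
From $LE=LA_i=0$ we get $LK_Z=1$ and $K_Z^2=-4$. Hence $\chi(2K_Z+E)=1$. As $-K_Z-E$ has negative $L$-degree, there is $\Gamma\in|2K_Z+E|$. It satisfies
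\[\Gamma^2=K_Z\Gamma=-3,\qquad E\Gamma=3,\qquad A_i\Gamma=1,\qquad L\Gamma=2.\]
For a divisor $\Theta$ put $\alpha_i=A_i\Theta$ and $\alpha=\sum\alpha_i$. The classes $L$, $A_i$ and $E+\frac12\sum A_i$ are orthogonal, with squares $1$, $-2$ and $-5$. The index theorem therefore gives
\begin{equation}\label{eq: hodge}
\Theta^2+\tfrac12\textstyle\sum\alpha_i^2+\tfrac15\big(E\Theta+\tfrac\alpha2\big)^2\le(L\Theta)^2,\qquad\text{where } L\Theta=K_Z\Theta+E\Theta+\tfrac\alpha2.
\end{equation}

Suppose we have successively contracted $k<3$ exceptional curves, each meeting the image of $E$ once. The image of $\Gamma$ lies in $|2K+E|$, has square $k-3<0$ and has degree $3-k>0$ on $E$. So it is negative on one of its components other than $E$. This component is a $(-1)$-curve meeting $E$ at most once.

Assume it misses $E$. Then it has multiplicity at least $2$ in the image of $\Gamma$, so its total transform $\Theta$ on $Z$ has $0\le L\Theta\le1$. Thus $\alpha\in\{2,3,4\}$. Now \eqref{eq: hodge} gives $-1+\frac\alpha2+\frac{\alpha^2}{20}\le(\frac\alpha2-1)^2$, which fails for all three values. So the curve meets $E$ once, and we contract it.

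After three steps we have total transforms $\theta_1,\theta_2,\theta_3$ with $E\theta_j=1$. The divisor $\Gamma'=\Gamma-\sum\theta_j$ is effective, with $\Gamma'^2=K_Z\Gamma'=E\Gamma'=0$. Each $\theta_j$ is connected, meets $E$ and contains a $(-1)$-curve. By hypothesis $L\theta_j>0$, so $L\theta_j\ge\frac12$ and $L\Gamma'\in\{0,\frac12\}$. Applying \eqref{eq: hodge} to $\Gamma'$ excludes $\frac12$. Hence $\Gamma'$ is numerically trivial by the index theorem, and so $\Gamma'=0$.

The values of $\alpha$ for the $\theta_j$ are therefore $2,1,1$. By \eqref{eq: hodge} all $A_i\theta_j$ are $0$ or $1$, and $A_i\Gamma=1$ gives the required incidences.

Finally, all three centres lie on the smooth image of $E$. If one were infinitely near to another, some $\theta_j-\theta_k$ would be an irreducible curve. It would have intersection $-1$ with one of the $(-2)$-curves $A_i$, which is impossible. So the $\theta_j$ are disjoint $(-1)$-curves.
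\end{proof}

Let $X_*\in\gN$ be associated to a straight matching of a half $V_1$ of type III with a half $V_2$ of type IV.

\begin{thm}\label{thm: bridge}
The surface $X_*$ lies in $\gN\cap\gC$.
\end{thm}
\begin{proof}
Glue $V_1$ and $V_2$ along $D^+$ only. We get a projective normal crossing orbifold $W_0$ with $H^1(\ko)=H^2(\ko)=0$, containing the divisor $E_0=D_1^-\cup D_2^-$. Near $p$ the pair $(W_0,E_0)$ is $(\{v_1v_2=0\},\{\rho=0\})$.

Since $(D_1^+)^2+(D_2^+)^2=0$, the sheaf $\kt^1$ of the pair is the trivial line bundle on $D^+$ and has no $H^1$. The sheaf $T_{W_0}(-\log E_0)$ contains $T_{V_1}(-D_1)\oplus T_{V_2}(-D_2)$ with quotient supported on curves, so it has no $H^2$. As in Theorem \ref{thm: smoothing}, there is a deformation $(W_t,E_t)$ which smooths the double curve and has local equation $v_1v_2=t$ along it.

For $t\neq0$ the curve $E_t$ is smooth and rational, with $E_t^2=-2-3=-5$. The surface $W_t$ has exactly four singular points, all of type $\frac12(1,1)$ and lying on $E_t$. The class $K_{W_0}+E_0$ restricts to $L_1$ and $L_2$, so $K_{W_t}+E_t$ is nef of square $1$. The relative lc model contracts $E_t$, and its central fibre is $X_*$.

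On the geometric generic fibre no curve $\Theta\ne E_t$ of log canonical degree zero meets $E_t$. Indeed, its specialisation would be connected, of degree zero and would meet $E_0$. By Lemma \ref{lem: half} it would be supported on $E_0$. As $E_0$ has negative degree on both of its components, this would give $E_t\Theta<0$.

Thus Lemma \ref{lem: recognise} applies to the minimal resolution of a very general $W_t$, and $X_*\in\gC$.
\end{proof}

\section{Proof of Theorems A and B}
The sets $\gN$, $\gN'$ and $\gC$ are irreducible by Propositions \ref{prop: N} and \ref{prop: C}. Their union is connected, because $X_1\in\gN\cap\gN'$ and $X_*\in\gN\cap\gC$. It contains
\[X_5,\ X_4,\ X_1\in\gN,\qquad X_2\in\gN',\qquad X_3\in\gC.\]
By Theorems \ref{thm: 5}, \ref{thm: 42} and \ref{thm: 3}, the surface $X_d$ lies in the closure of $\gM^{(d)}$ for $d=2,3,4,5$. These four spaces are irreducible by \cite{Reid,DR}. By Theorem \ref{thm: 1}, the surface $X_1$ is a limit of simply connected Godeaux surfaces. This proves Theorem A.

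For Theorem B it remains to show that $\gN$ is an irreducible component of dimension $8$. Let $X\in\gN$ be associated to halves with irreducible $D$. By Lemma \ref{lem: half}, $X$ is obtained from $V_1\cup V_2$ by contracting $(-2)$-curves disjoint from $D$. Near $D$ the normal crossing orbifold $V_1\cup V_2$ is the index one covering stack of $X$, and its sheaf $\kt^1$ has degree $D_1^2+D_2^2=-1$.

A one-parameter family of stable surfaces with central fibre $X$ is therefore locally trivial along $D$; otherwise its leading term would be a non-zero section of $\kt^1$. Normalising and simultaneously resolving the canonical singularities off $D$ gives a family of matched halves. So all nearby fibres lie in $\gN$ and are reducible. Hence $\gN$ is an irreducible component and $X$ is not smoothable.

The halves can be recovered from $X$, and a description of a half as a blow-up is determined by a choice of divisor classes. So the parametrisation of $\gN$ by an open subset of $M_{0,5}\times(\IP^1)^6$ has countable fibres, and $\dim\gN=8$.\qed

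\begin{rem}
The general members of $\gN'$ and $\gC$ are not smoothable either. For $\gN'$ the argument above applies. For $\gC$, the index one cover of the point to which $E$ is contracted is a simple elliptic singularity of degree $10$, which has no smoothing \cite{Pin}. Thus our proof does not decide whether the closure of $\gM_{1,1}$ is itself connected.
\end{rem}

\begin{thebibliography}{KMM94}
\bibitem[Cle77]{Cle} C.~H. Clemens, Degeneration of K\"ahler manifolds, Duke Math. J. 44 (1977).
\bibitem[DR20]{DR} E. Dias, C. Rito, $\IZ/2$-Godeaux surfaces, arXiv:2009.12645.
\bibitem[DRU22]{DRU} E. Dias, C. Rito, G. Urz\'ua, On degenerations of $\IZ/2$-Godeaux surfaces, Rev. Mat. Iberoam. 38 (2022).
\bibitem[FFP21]{FFP} B. Fantechi, M. Franciosi, R. Pardini, Smoothing semi-smooth stable Godeaux surfaces, arXiv:2105.00786.
\bibitem[FPR16]{FPR} M. Franciosi, R. Pardini, S. Rollenske, Gorenstein stable Godeaux surfaces, arXiv:1611.07184.
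\bibitem[FR16]{FR} M. Franciosi, S. Rollenske, Canonical rings of Gorenstein stable Godeaux surfaces, arXiv:1611.06810.
\bibitem[Fri83]{Fri} R. Friedman, Global smoothings of varieties with normal crossings, Ann. of Math. 118 (1983).
\bibitem[Hac04]{Hac} P. Hacking, Compact moduli of plane curves, Duke Math. J. 124 (2004).
\bibitem[Kaz14]{Kaz} A. Kazanova, Degenerations of Godeaux surfaces and exceptional vector bundles, arXiv:1402.0254.
\bibitem[KMM94]{KMM} S. Keel, K. Matsuki, J. McKernan, Log abundance theorem for threefolds, Duke Math. J. 75 (1994).
\bibitem[Kol13]{Kol13} J. Koll\'ar, Singularities of the minimal model program, Cambridge University Press, 2013.
\bibitem[Kol23]{Kol23} J. Koll\'ar, Families of varieties of general type, Cambridge University Press, 2023.
\bibitem[LP07]{LP} Y. Lee, J. Park, A simply connected surface of general type with $p_g=0$ and $K^2=2$, Invent. Math. 170 (2007).
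\bibitem[Miy76]{Miy} Y. Miyaoka, Tricanonical maps of numerical Godeaux surfaces, Invent. Math. 34 (1976).
\bibitem[Nor83]{Nori} M. Nori, Zariski's conjecture and related problems, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).
\bibitem[Pin74]{Pin} H. Pinkham, Deformations of algebraic varieties with $\mathbb G_m$ action, Ast\'erisque 20 (1974).
\bibitem[RR22]{RR} J. Rana, S. Rollenske, Standard stable Horikawa surfaces, arXiv:2211.12059.
\bibitem[Rei78]{Reid} M. Reid, Surfaces with $p_g=0$, $K^2=1$, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 25 (1978).
\bibitem[Rol14]{Rol16} S. Rollenske, A new irreducible component of the moduli space of stable Godeaux surfaces, arXiv:1404.7027.
\bibitem[Rol21]{Rol21} S. Rollenske, Virus infections, Corona surfaces, and extra components in the moduli space of stable surfaces, arXiv:2103.16893.
\bibitem[SS20]{SS} F.-O. Schreyer, I. Stenger, An 8-dimensional family of simply connected Godeaux surfaces, arXiv:2009.05357.
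\end{thebibliography}
\end{document}
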